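\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BHH}{\mathbb H^2\times\mathbb R}
\newcommand{\PI}{\partial_\infty}
\newcommand{\si}{S^1_\infty}
\newcommand{\Oo}{\mathcal O}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Strongly Fillable Curves in $\BHH$]{A Short Proof of the Classification of Strongly Fillable Curves in $\BHH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coskunuzer's classification of the tame infinite curves at infinity of $\BHH$ that bound area minimizing surfaces. Scherk graphs, and the barriers built from them, are replaced by one observation: a union of perimeter minimizing sets lies in a smallest minimizing set, which inherits its symmetries. We also show by example that the borderline cases of tallness must be excluded from the statement.
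\end{abstract}

\maketitle

\section{Introduction}

Given a curve $\Gamma$ in the ideal boundary of $\BHH$, the asymptotic Plateau problem is to decide whether $\Gamma$ is the asymptotic boundary of a complete minimal surface. Here the ideal boundary is a cylinder closed off by two caps, and a \emph{curve} is a finite union of disjoint Jordan curves in it. We use the terminology of \cite{Co1}. The curve is \emph{strongly fillable} if the surface can be chosen embedded and area minimizing. It is \emph{infinite} if it meets a closed cap, and \emph{tame} if it meets each closed cap in finitely many components.

In $\BH^3$ the problem is always solvable \cite{An}. In $\BHH$ it is solvable for graphs over the circle at infinity \cite{NR}, but Sa Earp and Toubiana \cite{ST} found an obstruction at heights below $\pi$. Area minimizing fillings of curves in the cylinder were studied in \cite{Co2}, and in related spaces in \cite{KMR,CI}. Kloeckner and Mazzeo \cite{KM} showed that the boundary of a minimal surface can cross a cap only along geodesics. Coskunuzer \cite{Co1} then obtained the following classification, whose terms are defined in Section 2.

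\begin{thm}\label{intro}
A tame infinite curve $\Gamma$ which is not exceptional is strongly fillable exactly when it has the following four properties.
\begin{enumerate}
\item It meets each open cap in finitely many complete geodesics (possibly none), no two of which share an endpoint.
\item It is tall.
\item It is nonoverlapping at the corner.
\item It is fat at infinity.
\end{enumerate}
\end{thm}

In \cite{Co1}, the finiteness and the distinct endpoints in (1) are built into the definition of fatness. Properties (2) and (4) are strict inequalities, and the exceptional curves are their borderline cases. Those of (4) are excluded in \cite{Co1}. Those of (2) are not excluded in the statement given there, and \emph{without this exclusion the statement is false}: Section 4 exhibits strongly fillable tame infinite curves that are not tall. Similar borderline curves are set aside in the finite case \cite{Co2}, in part following an observation of Mazet. What we prove is Theorem \ref{main}, which excludes no tame curve and implies Theorem \ref{intro}.

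The existence proof in \cite{Co1}, the only one we know for infinite curves, keeps approximate solutions away from the caps by means of barriers. It covers fat polygons by exact ones, solves the Jenkins--Serrin problem over these \cite{CR}, and assembles three families of barriers into a mean convex domain. Our point is that no Scherk barrier is needed, because the behavior of a minimizer along the cylinder already forces its behavior at the caps.

The tool is the \emph{hull} of a union of minimizing sets, that is, the smallest minimizing set containing it (Lemma \ref{hull}). We use it three times.
\begin{itemize}
\item The hull of the tall rectangles on one side of $\Gamma$ is the solution.
\item A hull of vertical half-spaces is vertical. This reduces the behavior at the caps to an inequality for one ideal polygon.
\item A hull invariant under the isometries of $\BH^2$ is a union of slabs. This reduces the necessity of tallness to the Euclidean triangle inequality.
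\end{itemize}
Beyond the basic theory of perimeter minimizers, everything is proved here. In particular we use neither \cite{CR} nor the theorem for finite curves.

Several ingredients come from earlier work. Tall rectangles are due to Hauswirth \cite{Ha} and to Sa Earp and Toubiana \cite{ST}, and they serve as barriers in \cite{Co1,Co2,KM}. Limits of vertical translates appear in \cite{KM}. The inequality in Lemma \ref{polygon} is the Jenkins--Serrin condition, obtained by an area comparison as in \cite{Co1}. Lang \cite{La} treated asymptotic Plateau problems with sets of finite perimeter. Extremal minimizers are a classical device: Caffarelli and de la Llave \cite{CL} use them to gain symmetry, and they occur in $\BHH$ in \cite{Co3}.

Section 2 contains the definitions and the lemmas, and Section 3 the proof of the classification. The counterexamples are in Section 4, and Section 5 has two closing comments.

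\section{Preliminaries}

Write $X=\BHH$, with height function $t$, and $\ol X=\ol{\BH^2}\times[-\infty,+\infty]$. The sphere $\PI X=\ol X\setminus X$ consists of the \emph{cylinder} $\si\times\BR$, the \emph{open caps} $\BH^2\times\{\pm\infty\}$ and the \emph{corner circles} $\si\times\{\pm\infty\}$. For $A\subset X$, the sets $\ol A$ and $\partial A$ are taken in $X$, and $\PI A$ is the set of limit points of $A$ in $\PI X$. We use the same notation in $\BH^2$.

The letter $I$ denotes an open arc of $\si$ with distinct endpoints, and $\ol I$ the closed arc. We write $D_I$ for the open half-plane with ideal boundary $\ol I$, and $\rho_I$ for the signed distance to $\partial D_I$, positive in $D_I$.

A surface is \emph{area minimizing} if none of its compact subsurfaces has more area than another compact surface with the same boundary. As in \cite{Co1}, neither topology nor orientation is prescribed. A complete embedded area minimizing surface is proper, because its curvature is locally bounded and two nearly coincident disks can be traded for a thin annulus.

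\subsection{Minimizing Sets}

A set $E\subset X$ of locally finite perimeter is \emph{minimizing in} an open set $U$ if no modification on a compact subset of $U$ lowers its perimeter. It is \emph{minimizing} if this holds for $U=X$. We use the following standard facts; see \cite{Gi,Ma} and \cite[\S37]{Si}.

\begin{itemize}
\item[(M1)] \emph{Regularity.} After a change on a null set, a minimizing set satisfies $E=\inte\ol E$, and $\partial E$ is a properly embedded analytic minimal surface, possibly empty, with $E$ on exactly one side. We always use this representative, so inclusions between minimizing sets that hold almost everywhere hold everywhere. The set $E^*=X\setminus\ol E$ is also minimizing. Since $X$ is simply connected, the properly embedded area minimizing surfaces are exactly the boundaries of minimizing sets.
\item[(M2)] \emph{Compactness.} If $E_n$ is minimizing in the ball of radius $n$ about a fixed point, a subsequence converges in $L^1_{loc}$ to a minimizing set $F$. If the $E_n$ are minimizing in $X$, the density estimates give more: along this subsequence, each compact subset of $F$ eventually lies in $E_n$, and each compact subset of $F^*$ eventually lies in $E_n^*$.
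\item[(M3)] \emph{Calibration.} A smooth domain is minimizing if its outer unit normal extends to a continuous, weakly divergence free vector field $Z$ on $X$ with $|Z|\le1$. The unit normal of a foliation by minimal surfaces is divergence free. In particular, the half-spaces $\{t>c\}$, $\{t<c\}$ and $D_I\times\BR$ are minimizing.
\end{itemize}

Suppose $E$ is minimizing, and $K$ is a bounded open set with piecewise smooth boundary and $K\cap\partial E=\emptyset$. Comparing $E$ with the symmetric difference $E\triangle K$ gives the area inequality
\begin{equation}\label{flip}
|\partial K\cap\partial E|\le|\partial K\setminus\partial E|.
\end{equation}

Call $E$ a \emph{solution} in a ball $U$ if it has the least perimeter in $\ol U$ among the sets that agree with it outside $U$. A minimizing set is a solution in every ball. By the direct method, any set of locally finite perimeter agrees outside $U$ with some solution.

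\begin{lem}[Comparison]\label{comp}
Let $F$ be minimizing and let $E$ be a solution in a ball $U$. Up to null sets, $E\setminus U\subset F$ implies $E\subset F$, and $F\setminus U\subset E$ implies $F\subset E$.
\end{lem}

\begin{proof}
By taking complements, it suffices to prove the first statement. The perimeter $P$ in $\ol U$ satisfies
$$P(E\cap F)+P(E\cup F)\le P(E)+P(F).$$
Outside $U$ we have $E\cap F=E$ and $E\cup F=F$. Hence $P(E\cap F)\ge P(E)$, so $P(E\cup F)\le P(F)$, and $E\cup F$ is minimizing. The analytic surfaces $\partial F$ and $\partial(E\cup F)$ agree outside $\ol U$. Neither has a compact component, by the maximum principle for $t$. So they agree everywhere, and $E\cup F=F$.
\end{proof}

\begin{lem}[Hull]\label{hull}
Let $A$ be a union of minimizing sets. Among the minimizing sets containing $A$ there is a smallest one, $\wh A$. Every isometry that preserves $A$ preserves $\wh A$.
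\end{lem}

\begin{proof}
Minimizing sets are open, so $A$ is the union of countably many of them, $A_1,A_2,\dots$. Let $E_n$ be a solution in the ball of radius $n$ about a fixed point which equals $A_1\cup\dots\cup A_n$ outside that ball. By Lemma \ref{comp}, $A_i\subset E_n\subset F$ for all $i\le n$ and every minimizing $F\supset A$. Thus a limit given by (M2) contains $A$ and lies in every such $F$. Invariance holds because a smallest set is unique.
\end{proof}

\begin{defn}[Covering]
A set $E\subset X$ \emph{covers} a point $p\in\PI X$ if $N\cap X\subset E$ for some neighborhood $N$ of $p$ in $\ol X$. The covered points form an open set $\Oo(E)\subset\PI X$.
\end{defn}

Each $p$ has arbitrarily small neighborhoods $N$ with $N\cap X$ connected. Therefore, for minimizing $E$,
\begin{equation}\label{sides}
\PI X\setminus\PI(\partial E)=\Oo(E)\sqcup\Oo(E^*).
\end{equation}

\subsection{Tall Curves}

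\begin{defn}[Tall / Pinched]
A \emph{tall rectangle} is a set $I\times(a,b)$ with $\pi<b-a<\infty$. A curve $\Gamma$ is \emph{tall} if its complement in the cylinder is a union of tall rectangles. A \emph{gap} of $\Gamma$ is a component of $(\{\theta\}\times\BR)\setminus\Gamma$ for some $\theta\in\si$. Thus $\Gamma$ is tall exactly when all its gaps are longer than $\pi$. We call $\Gamma$ \emph{pinched} if some vertical segment of length less than $\pi$ meets three gaps.
\end{defn}

The surfaces in the next lemma are those of \cite{Ha,ST}, and the foliation is the one used in \cite{KMR}.

\begin{lem}[Tall Rectangles]\label{rect}
For each tall rectangle $R=I\times(a,b)$ there is a minimizing set $T_R\subset D_I\times(a,b)$ which covers $R$. Its section at height $(a+b)/2$ is $\{\rho_I>r_h\}$, where $r_h$ depends only on $h=b-a$ and $r_h\to0$ as $h\to\infty$.
\end{lem}

\begin{proof}
For $k>1$ put
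$$\lambda(\rho)=\int_{\arcosh k}^{\rho}\frac{k\,du}{\sqrt{\cosh^2u-k^2}}.$$
Then $\lambda'\cosh\rho/\sqrt{1+\lambda'^2}=k$ is constant, which says that the graphs $t=\pm\lambda(\rho_I)$ are minimal. They join smoothly along $t=0$. The substitution $\cosh u=k/\sin\phi$ gives
$$2\lambda(\infty)=2\int_0^{\pi/2}(1-k^{-2}\sin^2\phi)^{-1/2}\,d\phi,$$
which decreases from $\infty$ to $\pi$ as $k$ runs from $1$ to $\infty$. Choose $k$ with $2\lambda(\infty)=h$, and set
$$r_h=\arcosh k,\qquad T_R=\left\{\rho_I>r_h,\ \left|t-\tfrac{a+b}2\right|<\lambda(\rho_I)\right\}.$$
It remains to see that $T_R$ is minimizing.

In the upper half-plane with $I=(-1,1)$ we have $\sinh\rho_I=(1-|z|^2)/(2\operatorname{Im}z)$. Along each ray from $0$, this decreases from $+\infty$ to $-\infty$ with nonzero derivative. At each height $t\in(a,b)$, the surface $\partial T_R$ is a level curve $\rho_I=\rho(t)$. Hence its images under the dilations $z\mapsto sz$ foliate $\BH^2\times(a,b)$. The horizontal part of their unit normal has length $k/\cosh\rho(t)$, which tends to $0$ as $t\to a$ or $t\to b$. So the outer normal extends continuously by $\partial_t$ above the slab and by $-\partial_t$ below it, and (M3) applies.
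\end{proof}

The next lemma replaces the area comparison with catenoids in \cite{Co2,KMR}.

\begin{lem}[Short Segments]\label{short}
Let $E$ be minimizing and $a<c<b<a+\pi$. If $E^*$ covers $(\theta,a)$ and $(\theta,b)$, then $(\theta,c)\notin\PI(\partial E)$.
\end{lem}

\begin{proof}
Suppose that points $(z_n,c_n)\in\partial E$ converge to $(\theta,c)$. Let $\varphi_n$ be an isometry of $\BH^2$ taking $z_n$ to a fixed point $o$, extended to $X$ so as to preserve $t$. Let $F$ be a subsequential limit of $\varphi_n(E)$. By (M2), $(o,c)\in\partial F$. Since $\varphi_n^{-1}\to\theta$ uniformly on compact subsets of $\BH^2$, the set $F$ misses thin slabs around the heights $a$ and $b$.

The nonempty set $F_0=F\cap\{a<t<b\}$ is minimizing. Indeed, put $F_1=F\setminus F_0$ and let $G$ be a compact modification of $F_0$. In a large ball,
$$P(F_0)+P(F_1)=P(F)\le P(G\cup F_1)\le P(G)+P(F_1).$$
Let $H$ be the hull of the union of the images of $F_0$ under all isometries of $\BH^2$. It lies in the minimizing sets $\{t>a\}$ and $\{t<b\}$, and by invariance it is a union of horizontal slabs. After a vertical translation, one component of $H$ is $\{|t|<h/2\}$ with $0<h<\pi$.

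In upper half-plane coordinates $(x,y)$, put $r=1/y$. The metric of $X$ becomes $r^2dx^2+r^{-2}dr^2+dt^2$. For a path $\sigma$ in the variables $(r,t)$, the surface $\{|x|<L\}\times\sigma$ therefore has area
$$2L\int_\sigma\sqrt{dr^2+r^2dt^2}.$$
The integral is the Euclidean length of $\sigma$ when $(r,t)$ are read as polar coordinates. For small $\epsilon>0$, let
$$K=\left\{|x|<L,\ \ |t|<\tfrac h2,\ \ \epsilon<r<\frac{\cos(h/2)}{\cos t}\right\}.$$
Its cross-section is an isosceles triangle with legs $1$ and apex angle $h$, with the $\epsilon$-neighborhood of the apex removed. The legs lie in $\partial H$, and the two faces $x=\pm L$ have total area $C(\epsilon)$ independent of $L$. So \eqref{flip} gives
$$4L(1-\epsilon)\le2L\big(2\sin(h/2)+\epsilon h\big)+C(\epsilon).$$
Letting $L\to\infty$ and then $\epsilon\to0$ yields $\sin(h/2)\ge1$, which is false.
\end{proof}

\subsection{Infinite Curves}

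Let $\wt\Gamma$ be the part of $\Gamma$ in the cylinder, and $\Gamma^\pm$ its parts in the closed caps. Let $\Gamma_g^\pm$ be its parts in the open caps, viewed as subsets of $\BH^2$.

\begin{defn}[Nonoverlapping]
A curve is \emph{nonoverlapping at the corner} if it contains no nondegenerate arc of a corner circle.
\end{defn}

\begin{lem}[Corner]\label{corner}
If a minimizing set $E$ covers $\ol I\times[c,\infty)$, then it covers $(D_I\cup I)\times\{+\infty\}$.
\end{lem}

\begin{proof}
Let $R=I\times(s,s+h)$ with $s\ge c$ and $h>\pi$. Since $E$ covers $\PI T_R$, the set $T_R\setminus E$ is bounded. So $T_R\subset E$ by Lemma \ref{comp}. Varying $s$, we find that $E$ contains $\{\rho_I>r_h\}\times[c+h/2,\infty)$. The claim follows because $r_h\to0$ as $h\to\infty$.
\end{proof}

\subsection{Fat / Skinny at Infinity}

Ideal polygons are taken to be open, with finitely many sides. Let $\Lambda\subset\BH^2$ be a union of disjoint complete geodesics. An ideal polygon $Q$ \emph{alternates with} $\Lambda$ if $Q\cap\Lambda=\emptyset$ and its sides are alternately contained and not contained in $\Lambda$.

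Remove small disjoint horodisks at the vertices of such a polygon. Let $a(Q)$ be the remaining length of the sides in $\Lambda$, and $b(Q)$ that of the other sides. One side of each kind ends at each vertex, so $b(Q)-a(Q)$ does not depend on the horodisks.

\begin{defn}[Fat / Skinny]
Suppose that $\Gamma_g^\pm$ consist of complete geodesics. Then $\Gamma$ is \emph{fat at infinity} if $a(Q)<b(Q)$ for every $Q$ that alternates with $\Gamma_g^+$ or with $\Gamma_g^-$. It is \emph{skinny at infinity} if $a(Q)>b(Q)$ for some such $Q$.
\end{defn}

\begin{rmk}
In \cite{Co1} the convex hull of $\Gamma_g^\pm$ is cut along $\Gamma_g^\pm$ into alternating polygons $\Delta_i$. Fatness there requires each $\Delta_i$ to satisfy $a<b$ and to be \emph{regular}. Regularity includes the inequality $2a(Q)<|\partial Q|$, in truncated lengths, for every other polygon $Q$ inscribed in $\Delta_i$. Every alternating polygon is inscribed in some $\Delta_i$, so a curve that is fat in that sense is fat in ours. Skinniness there requires some $\Delta_i$ to have $a>b$, so it too implies ours. Hence the definitions agree on all curves that are fat or skinny in the sense of \cite{Co1}, and these are the only ones considered there.
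\end{rmk}

\begin{lem}[Vertical Minimizers]\label{polygon}
If $B\times\BR$ is minimizing, then $\partial B$ is a locally finite union of disjoint complete geodesics. An ideal polygon $Q$ disjoint from $\partial B$ cannot have two consecutive sides in $\partial B$. If $Q$ alternates with $\partial B$, then $a(Q)\le b(Q)$.
\end{lem}

\begin{proof}
The first statement follows from (M1). Let $Q_0$ be $Q$ with small horodisks at the vertices removed. Split the length of $\partial Q_0$ as $\ell_1+\ell_2+\eta$, coming from the sides in $\partial B$, the other sides, and the horocyclic arcs. Apply \eqref{flip} to $Q_0\times(-L,L)$ and let $L\to\infty$. This gives $\ell_1\le\ell_2+\eta$.

If two consecutive sides lay in $\partial B$, shrinking the horodisk at their common vertex would send $\ell_1$ to $\infty$ without increasing $\ell_2+\eta$. If the sides alternate, shrinking all the horodisks sends $\eta$ to $0$ and leaves $\ell_2-\ell_1$ unchanged.
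\end{proof}

\begin{lem}[Fat Regions are Hulls]\label{fat}
Let $\Lambda$ be a finite union of disjoint complete geodesics with distinct endpoints, and suppose $a(Q)<b(Q)$ for every $Q$ alternating with $\Lambda$. Let $V\subset\si$ be a finite set containing these endpoints, and let $\Omega$ be a component of $\BH^2\setminus\Lambda$. Then $\Omega\times\BR$ is the hull of the union of the half-spaces $D_I\times\BR$ with $\ol I\subset\PI\Omega\setminus V$.
\end{lem}

\begin{proof}
The hull is invariant under vertical translations, so it has the form $B\times\BR$. Each side of $\Omega$ bounds a half-plane containing $\Omega$, and its product with $\BR$ is a minimizing set containing all our half-spaces. Hence $B\subset\Omega$.

Suppose $B\ne\Omega$. Since $B=\inte\ol B$, the set $\Omega\setminus\ol B$ has a component $Q$. The geodesics of $\partial B$ lie in $\ol\Omega$ and so do not cross those of $\Lambda$. Thus $Q$ is a convex region bounded by complete geodesics of $\partial B\cup\Lambda$. It misses all our half-planes $D_I$, so $\PI Q\subset V$. Therefore $Q$ is an ideal polygon.

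Two consecutive sides of $Q$ cannot both lie in $\Lambda$, as the endpoints are distinct. They cannot both lie in $\partial B$, by Lemma \ref{polygon}. So each side lies in exactly one of the two sets, and $Q$ alternates with both. By Lemma \ref{polygon}, the sides in $\partial B$ have total truncated length at most that of the sides in $\Lambda$. The hypothesis on $\Lambda$ says the opposite.
\end{proof}

\begin{defn}[Exceptional Curves]\label{exc}
A curve is \emph{exceptional} if it is neither tall nor pinched, or if it has property (1) and is neither fat nor skinny at infinity.
\end{defn}

\begin{rmk}\label{border}
A gap shorter than $\pi$ makes $\Gamma$ pinched unless $\Gamma$ continues it, at one of its ends, by a vertical segment. So a curve that is neither tall nor pinched has a gap of length exactly $\pi$, or a shorter gap adjoining a vertical segment of $\Gamma$. A curve contains at most countably many disjoint segments. Hence $\Gamma$ is pinched as soon as it has gaps shorter than $\pi$ over uncountably many $\theta$, for instance over an arc, as is assumed in \cite{KMR}.
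\end{rmk}

\section{Classification of Strongly Fillable Curves}

By Definition \ref{exc}, the following statement implies Theorem \ref{intro}. The numbers (1)--(4) refer to the properties listed there.

\begin{thm}\label{main}
Let $\Gamma$ be a tame curve. If $\Gamma$ is strongly fillable, then it has properties {\rm(1)} and {\rm(3)}, and it is neither pinched nor skinny at infinity. If $\Gamma$ has properties {\rm(1)--(4)}, then it is strongly fillable.
\end{thm}

\begin{proof}
We discuss only the upper cap, since $t\mapsto-t$ exchanges the two caps. We write $E-s$ for the translate of $E$ downwards by $s$.

\medskip
\noindent{\bf Step 1:} Necessity.

\smallskip
Let $E$ be a minimizing set with $\PI(\partial E)=\Gamma$. By \eqref{sides}, the complement of $\Gamma$ in $\PI X$ is the disjoint union of the open sets $W=\Oo(E)$ and $W^*=\Oo(E^*)$.

\medskip
\noindent{\bf Step 1a:} $\Gamma_g^+=\partial B$ for a minimizing set $B\times\BR$. In particular, $\Gamma_g^+$ consists of complete geodesics.

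\smallskip
Let $Y$ and $Y^*$ be the parts of $W$ and $W^*$ in the open upper cap, viewed in $\BH^2$. Their union $\BH^2\setminus\Gamma_g^+$ is dense, because Jordan curves are nowhere dense. If $t_n\to\infty$, any subsequential limit $F$ of $E-t_n$ contains $Y\times\BR$ and misses $Y^*\times\BR$. Hence $F=B\times\BR$ with $B=\inte\ol Y$, whatever the sequence, and $\partial B\subset\Gamma_g^+$.

Conversely, given $z\in\Gamma_g^+$, choose points $(z_n,t_n)\in\partial E$ converging to $(z,+\infty)$. Then $(z_n,0)\in\partial(E-t_n)$, so $z\in\partial B$ by (M2).

\medskip
\noindent{\bf Step 1b:} $\Gamma$ is not pinched.

\smallskip
Otherwise a vertical segment shorter than $\pi$ contains three points from different gaps. Two of them lie both in $W$ or both in $W^*$, and there is a point of $\Gamma$ between these two. This contradicts Lemma \ref{short}, applied to $E^*$ or to $E$.

\medskip
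\noindent{\bf Step 1c:} $\Gamma$ has properties (1) and (3).

\smallskip
Every corner point $(\theta,+\infty)$ of $\Gamma$ is a limit of points of $\wt\Gamma$. If not, some set $\ol I\times[c,\infty)$ with $\theta\in I$ misses $\Gamma$, and so lies in $W$ or in $W^*$. By Lemma \ref{corner}, so does $(\theta,+\infty)$, which is absurd.

A subarc of $\Gamma$ is a neighborhood in $\Gamma$ of each of its interior points. Consequently, no arc contained in $\Gamma^+$ has an interior point on the corner circle. This gives (3). It also shows that a component of $\Gamma^+$, which is a point, an arc or a Jordan curve, contains at most one geodesic. So no two geodesics share an endpoint, and by tameness there are finitely many.

\medskip
\noindent{\bf Step 1d:} $\Gamma$ is not skinny at infinity.

\smallskip
This is Lemma \ref{polygon} for the set $B$ of Step 1a.

\medskip
\noindent{\bf Step 2:} Sufficiency.

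\smallskip
Assume (1)--(4). Choose an inside for each Jordan curve of $\Gamma$. Let $W$ and $W^*$ be the sets of points of $\PI X\setminus\Gamma$ lying inside an odd and an even number of them, respectively. By the Jordan curve theorem, both sets are open and have boundary $\Gamma$. Define
$$E=\wh A,\qquad A=\bigcup\{T_R : R\subset W\text{ a tall rectangle}\}.$$
We show that $\PI(\partial E)=\Gamma$.

\medskip
\noindent{\bf Step 2a:} In the cylinder, $E$ covers $W$ and $E^*$ covers $W^*$.

\smallskip
Let $R\subset W$ and $R'\subset W^*$ be tall rectangles. Being disjoint, they have disjoint arcs or disjoint height intervals. In either case $T_R\cap T_{R'}=\emptyset$, by Lemma \ref{rect}. So the minimizing set $(T_{R'})^*$ contains $A$, and hence contains $E$. Thus $T_R\subset E$ and $T_{R'}\subset E^*$. By tallness, each point of the cylinder off $\Gamma$ lies in some such $R$ or $R'$.

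\medskip
\noindent{\bf Step 2b:} In the closed cap, $E$ covers $W$ and $E^*$ covers $W^*$.

\smallskip
We use only that $E$ is minimizing and satisfies Step 2a. By symmetry it is then enough to treat $E$ and $W$.

Let $V=\{\theta\in\si:(\theta,+\infty)\in\Gamma\}$. By (3), $V$ contains no arc. So each point of $V$, apart from the finitely many endpoints of geodesics, gives a one-point component of $\Gamma^+$. By tameness, $V$ is finite.

Let $\Omega$ be a component of $\BH^2\setminus\Gamma_g^+$ with $\Omega\times\{+\infty\}\subset W$, and let $\ol I\subset\PI\Omega\setminus V$. Then $\ol I\times\{+\infty\}\subset W$, so $\ol I\times[c,\infty)\subset W$ for some $c$. By Step 2a and Lemma \ref{corner},
\begin{equation}\label{lens}
E\text{ covers }(D_I\cup I)\times\{+\infty\}.
\end{equation}
As $\Omega$ and $I$ vary, this accounts for all corner points of $W$.

Now suppose that $E$ does not cover $(z,+\infty)$ for some $z\in\Omega$. Choose points $(z_n,t_n)\notin E$ converging to $(z,+\infty)$, and let $F$ be a subsequential limit of $E-t_n$. By \eqref{lens}, the minimizing set $F$ contains $D_I\times\BR$ whenever $\ol I\subset\PI\Omega\setminus V$. By Lemma \ref{fat}, it contains $\Omega\times\BR$. So $(z,0)\in F$, while $(z_n,0)\notin E-t_n$. This contradicts (M2).

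\medskip
\noindent{\bf Step 2c:} $\PI(\partial E)=\Gamma$.

\smallskip
We have shown that $W\subset\Oo(E)$ and $W^*\subset\Oo(E^*)$. The sets $\Oo(E)$ and $\Oo(E^*)$ are open and disjoint, and each point of $\Gamma$ is a limit of points of $W$ and of points of $W^*$. So neither set meets $\Gamma$, and \eqref{sides} gives $\PI(\partial E)=\Gamma$. By (M1), $\partial E$ is a complete embedded area minimizing surface.
\end{proof}

\section{Strongly Fillable Curves That Are Not Tall}

Each of the two borderline situations in Remark \ref{border} occurs for a strongly fillable tame infinite curve. So neither can be left out of Definition \ref{exc}.

\begin{exa}[A short gap]\label{ex1}
Fix an arc $I$, and put $\rho=\rho_I$ and $f(s)=\log\coth(s/2)$ for $s>0$. Consider
$$E_1=\{\rho>0,\ t>1+f(\rho)\},\qquad E_2=\{\rho<0,\ t<-f(-\rho)\}.$$
The asymptotic boundary of $\partial E_1$ is the Jordan curve formed by $I\times\{1\}$, the two rays going up from its endpoints, and $\partial D_I\times\{+\infty\}$. That of $\partial E_2$ is formed by the opposite arc at height $0$, the two rays going down from its endpoints, and $\partial D_I\times\{-\infty\}$. Their union $\Gamma$ is a tame infinite curve. It has a gap of length $1$ over each endpoint of $I$, so it is not tall.

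Choose a smooth $\psi:\BR\to[-1,1]$ equal to $1$ for $t\le0$ and to $-1$ for $t\ge1$, and set
$$Z=\psi(t)\sech\rho\;\partial_\rho-\tanh\rho\;\partial_t.$$
Then $|Z|\le1$. In Fermi coordinates the metric is $d\rho^2+\cosh^2\!\rho\,ds^2+dt^2$, so $\operatorname{div}Z=0$. Since $f'=-1/\sinh$, the field $Z$ is the outer unit normal along both $\partial E_1$ and $\partial E_2$. By (M3), $E_1\cup E_2$ is minimizing, and $\Gamma$ is strongly fillable.
\end{exa}

\begin{exa}[Gaps of length $\pi$]
Let $\Gamma$ consist of the two circles $\si\times\{0,\pi\}$ and the curve $\PI(\partial E_1)$ of Example \ref{ex1} raised by $10$. It is tame and infinite, and has properties (1), (3) and (4). The gaps between the circles have length $\pi$, and all other gaps are longer.

For $h>\pi$, the slab $\BH^2\times(0,h)$ is the limit of the sets $T_{I\times(0,h)}$ as $D_I$ exhausts $\BH^2$. So it is minimizing by (M2), and hence so is $S=\BH^2\times(0,\pi)$. In Step 2, label the sides of $\Gamma$ so that $\si\times(0,\pi)\subset W$, and add $S$ to the union $A$. Since $S$ covers this band and misses $T_{R'}$ for every tall $R'\subset W^*$, Step 2a still holds. Steps 2b and 2c are unchanged. So $\Gamma$ is strongly fillable, although it is not tall.
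\end{exa}

\section{Final Remarks}

\subsection{Finite Curves}
Theorem \ref{main} does not assume that $\Gamma$ is infinite. For a curve in the cylinder, properties (1), (3) and (4) hold trivially. So the same proof shows that tall finite curves are strongly fillable and pinched ones are not, with no regularity assumption on the curve; compare \cite{Co2,KMR}.

\subsection{Borderline Polygons}
Fatness enters only in the last line of the proof of Lemma \ref{fat}. If some alternating polygon has $a(Q)=b(Q)$, that argument gives no contradiction. Like \cite{Co1}, we leave this case open. The Scherk graphs of \cite{CR} show that such curves can be strongly fillable.

\end{document}
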